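\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A Kodaira embedding theorem\\[2mm]
for manifolds with tempered potential}
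\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Projective spaces, complex tori, linear Hopf manifolds and Calabi--Eckmann manifolds are all linear LVM manifolds: compact quotients of open subsets of a projective space by linear actions of $\C^m$. We determine which compact complex manifolds embed in a linear LVM manifold. They are exactly those carrying a line bundle which becomes positive on some principal $\C^m$-bundle, with a weight comparable to the distance. We call such a weight a tempered potential. For $m=0$ this is Kodaira's theorem. No K\"ahler metric or group action on the manifold is assumed, and its dimension is arbitrary. We deduce an embedding criterion for semipositive line bundles, and show that the general fibres of the algebraic reduction of these manifolds contain open orbits of commutative Lie groups.
\end{abstract}

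\tableofcontents

\section{Introduction}

\subsection{Motivation}

Kodaira's theorem \cite{Ko} turns a curvature condition into an embedding in projective space. Ornea and Verbitsky \cite{OV} found a non-K\"ahler counterpart: a compact locally conformally K\"ahler (LCK) manifold with potential, of dimension at least three, embeds in a linear Hopf manifold. Their aim was to make analytic methods available in the algebraic geometry of non-K\"ahler manifolds.

Many of the classical examples escape both theorems. Among them are Calabi--Eckmann manifolds, products of Hopf manifolds and non-algebraic tori. L\'opez de Medrano and Verjovsky \cite{LV} and Meersseman \cite{Me} constructed a class, the LVM manifolds, which brings the diagonal versions of these examples together with the projective spaces. We ask which compact complex manifolds embed in them. As in \cite{OV}, the linear action defining the target is allowed to have Jordan blocks.

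The answer is Theorem \ref{main}: \emph{a compact complex manifold embeds in a linear LVM manifold if and only if it has a tempered potential}. Theorem \ref{criterion} gives a sufficient condition involving only finitely many differential forms on the manifold. This condition is also necessary for an embedding in a diagonal LVM manifold. Theorem \ref{structure} describes the algebraic reduction.

The proof in \cite{OV} fills one end of a cyclic covering by a point and linearizes the monodromy there. In general no such point exists: for a product of Hopf manifolds one has to add subvarieties of positive dimension, and for a torus nothing can be added. We replace the filling by an $L^2$-estimate on a K\"ahler manifold which is not known to be pseudoconvex or to have a complete K\"ahler metric. We replace the linearization by spectral synthesis.

Two limitations should be stated. The class studied here contains all projective manifolds, and it is not stable under deformations (Remark \ref{sharp}). It contains the LCK manifolds with potential of dimension at least three, but we deduce this from \cite{OV}, and do not obtain a new proof of that theorem.

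\subsection{Basic definitions}

Throughout, $M$ is a connected compact complex manifold of dimension $n$, and $G=\C^m$. We write $s\cdot g=\sum s_jg_j$. The curvature of a Hermitian line bundle is the real form $-\ddb\log|e|^2$, where $e$ is a local holomorphic frame. A function $f$ is $\Theta$-psh if it is quasi-plurisubharmonic and $\Theta+\ddb f\geq0$. The letters $c,C$ denote positive constants which may change from line to line.

A finite-dimensional holomorphic representation $V$ of $G$ splits as $\bigoplus_{s\in\C^m}V_s$, where $g$ acts on $V_s$ as $e^{s\cdot g}$ times a unipotent operator. For $v\neq0$, put $\wt(v)=\{s\mid v_s\neq0\}$. Let $\PP(V)$ be the space of lines in $V$, and put
\[
\cS(V)=\{[v]\in\PP(V)\mid 0\text{ is interior to the convex hull of }\wt(v)\}.
\]
Interiors and boundaries are taken in $\C^m=\R^{2m}$. The set $\cS(V)$ is open and $G$-invariant. We call $V$ {\bf admissible} if $\cS(V)\neq\emptyset$ and $0$ is not on the boundary of the convex hull of any set of weights of $V$.

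\begin{claim}\label{proper}
The action of $G$ on $\cS(V)$ is free and proper. For $v$ in a compact subset of $V\setminus0$ lying over $\cS(V)$, one has
\begin{equation}\label{orbit}
c|g|-C\leq\log\|gv\|^2\leq C|g|+C .
\end{equation}
If $V$ is admissible, then $\cS(V)/G$ is compact.
\end{claim}

\begin{pf}
The unipotent factors and their inverses grow polynomially. For $[v]\in\cS(V)$ and any $g$, some $s\in\wt(v)$ satisfies $\Re(s\cdot g)\geq c|g|$. This gives \eqref{orbit} near $v$, hence on compact sets.

Suppose that $v_k\to v$, $[g_kv_k]\to[v']$ and $|g_k|\to\infty$, with $[v],[v']\in\cS(V)$. We may assume $g_k/|g_k|\to e$. Choose $s'\in\wt(v')$ with $\Re(s'\cdot e)<0$. The $s'$-component of $g_kv_k$ tends to $0$, while $\|g_kv_k\|\to\infty$. Hence $v'_{s'}=0$, a contradiction. The action is therefore proper. It is free because $G$ has no non-trivial compact subgroups.

By \eqref{orbit}, every orbit in $\cS(V)$ meets the closed set
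\[
\{[v]\in\PP(V)\mid \|gv\|\geq\|v\|\text{ for all }g\}.
\]
If $0$ is outside the convex hull of $\wt(v)$, then $gv\to0$ along some ray in $G$. For admissible $V$, this closed set is therefore contained in $\cS(V)$.
\end{pf}

\begin{definition}
A {\bf linear LVM manifold} is a quotient $\cS(V)/G$ with $V$ admissible. It is {\bf diagonal} if $V$ is semisimple.
\end{definition}

The diagonal ones are the manifolds of \cite{LV,Me}. Non-diagonal actions of $\C$ were used by Loeb and Nicolau \cite{LN}. For $m=0$ we get projective space.

To get the linear Hopf manifold $(\C^N\setminus0)/\langle e^B\rangle$, where the eigenvalues of $B$ have negative real parts, let $t\in\C$ act on $\C\oplus\C\oplus\C^N$ by
\[
(z_0,z_1,z)\mapsto e^{(\varepsilon-\pi i)t}(z_0,\,e^{2\pi it}z_1,\,e^{tB}z).
\]
For small $\varepsilon>0$ this representation is admissible, and $\cS(V)$ is given by $z_0z_1\neq0$, $z\neq0$.

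\section{Manifolds with tempered potential}

\subsection{Principal bundles and potentials}

Let $\pi:P\to M$ be a holomorphic principal $G$-bundle, with the action written as $p\mapsto p+g$. It has a smooth section, which identifies $P$ with $M\times\C^m$. We write $p=(x,w)$. The map $w:P\to\C^m$ is equivariant, so
\[
\db w_j=\pi^*\xi_j
\]
for some $\db$-closed $(0,1)$-forms $\xi_1,\dots,\xi_m$ on $M$. Conversely, any such forms define a principal bundle. Another choice of section changes $w$ by a bounded function.

\begin{definition}\label{def}
A {\bf tempered potential} on $M$ consists of a Hermitian holomorphic line bundle $(A,h)$ with curvature $\Theta$, a holomorphic principal $\C^m$-bundle $\pi:P\to M$, and a smooth function $\Psi:P\to\R$, such that
\begin{enumerate}
\item $c|w|-C\leq\Psi\leq C|w|+C$ for some $c,C>0$;
\item $\Omega:=\pi^*\Theta+\ddb\Psi$ is a K\"ahler form on $P$.
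\end{enumerate}
\end{definition}

No invariance is required of $\Psi$, and no bounds on its derivatives. The form $\Omega$ may be incomplete, and may decay at any rate. For $m=0$ the definition says that $A$ is positive.

\begin{proposition}\label{necessary}
Every compact complex submanifold of a linear LVM manifold has a tempered potential.
\end{proposition}

\begin{pf}
Let $P\subset\cS(V)$ be the preimage of $M$. The equivariant bundle $\cO(1)$ descends to a line bundle $A$ on $M$. Choose any metric $h$ on $A$, and write the Fubini--Study metric of $\cO(1)|_P$ as $e^{-\Psi}\pi^*h$. Then $\Omega$ is the Fubini--Study form. If $v\in V$ represents $(x,0)$ and has norm one for the metric dual to $h$, then $\Psi(x,w)=\log\|wv\|^2$. Condition (1) is \eqref{orbit}.
\end{pf}

\subsection{A curvature criterion}

\begin{definition}\label{data}
A Hermitian holomorphic line bundle on $M$, with curvature $\Theta$, is {\bf positive modulo $H^{0,1}$} if there are $\db$-closed $(0,1)$-forms $\xi_1,\dots,\xi_m$ such that
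\begin{enumerate}
\item $\Theta+\Re\big(i\sum s_j\,\partial\xi_j\big)\geq0$ for all sufficiently small $s\in\C^m$;
\item $\Theta+\sum i\,\bar\xi_j\wedge\xi_j>0$.
\end{enumerate}
\end{definition}

Thus $\Theta$ is semipositive and dominates the forms $\partial\xi_j$, and the $\xi_j$ detect its null directions.

\begin{proposition}\label{semi}
If $M$ has a line bundle which is positive modulo $H^{0,1}$, then $M$ has a tempered potential.
\end{proposition}

\begin{pf}
Let $P$ be defined by the $\xi_j$, and put $\Psi=\delta\sqrt{1+|w|^2}$. In real linear coordinates $t_1,\dots,t_{2m}$ for $w$,
\[
\Omega=\Big(\pi^*\Theta+\sum\Psi_a\,\ddb t_a\Big)+\sum\Psi_{ab}\;i\partial t_a\wedge\db t_b .
\]
We have $\ddb\Re(s\cdot w)=\pi^*\Re(i\sum s_j\partial\xi_j)$ and $|\Psi_a|\leq\delta$. For small $\delta$, the bracket is therefore at least $\frac12\pi^*\Theta$. The matrix $(\Psi_{ab})$ is positive definite. Hence $\Omega\geq0$, and a null $(1,0)$-vector $X$ is $\pi^*\Theta$-null and satisfies
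\[
Xw_j=0,\qquad \bar\xi_j(\pi_*X)=X\bar w_j=0 .
\]
Condition (2) gives $\pi_*X=0$, and then $X=0$.
\end{pf}

\begin{remark}\label{examples}
Definition \ref{data} is easy to verify in the following cases.
\begin{enumerate}
\item Suppose that a covering of $M$ carries smooth positive functions $\varphi_1,\dots,\varphi_m$, each multiplied by constants under the monodromy, such that every $\log\varphi_j$ is plurisubharmonic and $\sum\varphi_j$ is strictly plurisubharmonic. Take $\xi_j=\db\log\varphi_j$ and $\Theta=\sum\ddb\log\varphi_j$, the curvature of a metric on a flat line bundle. Vaisman manifolds are examples with $m=1$.
\item Let $M$ be a holomorphic principal torus bundle over a projective manifold, with a $(1,0)$-connection whose curvature has type $(1,1)$. Take the pull-back of a positive line bundle, and the conjugates of the connection forms.
\item Let $M$ be a product of two compact Sasakian manifolds, regular or not, with contact forms $\eta_1,\eta_2$. Give it the complex structure which extends the two CR structures and sends the first Reeb field to the second. Take $\xi=\eta_1-i\eta_2$ and $\Theta=d\eta_1+d\eta_2$.
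\end{enumerate}
\end{remark}

\begin{proposition}\label{diag}
Every compact complex submanifold of a diagonal LVM manifold has a line bundle which is positive modulo $H^{0,1}$.
\end{proposition}

\begin{pf}
It suffices to treat $\cS(V)/G$ itself, and we use its transverse K\"ahler structure (cf.\ \cite{Me}). Make the weight spaces orthogonal. For a small real linear form $\sigma$ on $G$ and $[v]\in\cS(V)$, put
\[
\phi_\sigma(v)=\min_{g\in G}\big(\log\|gv\|^2-\sigma(g)\big).
\]
The minimized function is proper, with positive definite real Hessian. So $\phi_\sigma$ is smooth, and $\phi_\sigma(gv)=\phi_\sigma(v)+\sigma(g)$.

Let $\tau\in G'=G\otimes_\R\C$ act on $V_s$ by $e^{\lambda_s(\tau)}$, where $\lambda_s$ is the complexification of $g\mapsto\Re(s\cdot g)$. Then $\phi_\sigma(\tau v)=\phi_\sigma(v)+\sigma(\Re\tau)$. By the formula for the Hessian of a minimum, the Levi form of $\phi_\sigma$ on a vector $X$ is the minimum over $\dot\tau$ of the Levi form of $\log\|\tau v\|^2$ on $(X,\dot\tau)$, taken at the minimizing point. It is therefore semipositive on $\cS(V)$, and its kernel is the tangent space to the $G'$-orbit, for every $\sigma$.

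The function $\phi_0$ defines a metric on the descent of $\cO(1)$. Let $\Theta$ be its curvature. Choose a basis of small forms $\sigma_a$, and define $w$ by $\sigma_a(w)=\phi_{\sigma_a}-\phi_0$. The forms $\ddb\phi_\sigma$ descend to the compact quotient and have the same kernel, which gives (1). Suppose a $(1,0)$-vector is null for the form in (2). It has a lift $X$ with $Xw=X\bar w=0$, and $X$ is induced by some $\dot\tau\in G'$. Then $\sigma_a(\dot\tau)=0$ for all $a$, so $X=0$.
\end{pf}

\section{Holomorphic sections on the principal bundle}

We now fix a tempered potential with $m\geq1$. Put $r=\dim P=n+m$, and add a constant to $\Psi$ so that $\Psi\geq0$. The vertical vector fields give a $G$-equivariant isomorphism $K_P\cong\pi^*K_M$.

\subsection{$L^2$-estimates without completeness}

The function $\Psi$ is an exhaustion, but it need not be plurisubharmonic. To construct cut-off functions, we compare it with a second positive metric on $\pi^*A$, which is singular and $G$-invariant.

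\begin{proposition}\label{psef}
There is a $\Theta$-psh function $f\not\equiv-\infty$ on $M$.
\end{proposition}

\begin{pf}
Let $\kappa$ be a smooth probability density supported in the unit ball of $G$. For $R\geq1$, the function
\[
\Psi_R(p)=\int_G\Psi(p+Rg)\,\kappa(g)\,dg
\]
is $\pi^*\Theta$-psh. Fix a smooth positive probability measure on $M$, and put $a_R(w)=\int_M\Psi_R(\cdot,w)$. We have $a_R(w)\geq c(|w|-R)-C$ and $a_R(0)\leq CR$. So $a_R$ attains its minimum at a point $w_R$ with $|w_R|\leq CR$.

On the ball $|w-w_R|\leq R$, the first $w$-derivatives of $\Psi_R$ are $O(1)$ and the second are $O(1/R)$. Indeed, the derivatives can be put on $\kappa$, and $\Psi=O(R)$ on the region of integration. Hence, for $|w|\leq R$,
\[
\phi_R(x,w):=\Psi_R(x,w_R+w)-a_R(w_R)=f_R(x)+b_R(x)(w)+O(|w|^2/R).
\]
Here $b_R(x)$ is a real linear form, bounded uniformly in $x$ and $R$. By construction, $\int_Mf_R=0$ and $\int_Mb_R=0$.

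The norms $N_R=\|f_R\|_{L^1}$ stay bounded as $R\to\infty$. Otherwise, take a subsequence with $N_R\to\infty$. The functions $\phi_R/N_R$ are bounded in $L^1_{\rm loc}$ and $(\pi^*\Theta/N_R)$-psh, so a further subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function. Since $(\phi_R-f_R)/N_R\to0$ locally uniformly, $f_R/N_R$ converges in $L^1(M)$ to a plurisubharmonic function on $M$. This limit is a constant with mean $0$ and norm $1$, which is impossible.

Therefore a subsequence of $\phi_R$ converges in $L^1_{\rm loc}$ to a $\pi^*\Theta$-psh function. Almost everywhere it has the form
\[
\phi(x,w)=f(x)+b(x)(w),\qquad \int_Mb=0 .
\]
For $g\in G$, the functions $t^{-1}\phi(x,w+tg)$ converge in $L^1_{\rm loc}$ to $b(x)(g)$ as $t\to+\infty$. So $b(\cdot)(g)$ is plurisubharmonic on $M$, hence constant, hence zero. Thus $\phi=\pi^*f$.
\end{pf}

\begin{claim}\label{cutoff}
There are K\"ahler forms $\omega_\nu\geq\Omega$ on $P$, bounded in $L^1_{\rm loc}$, and smooth compactly supported functions $\chi_\nu:P\to[0,1]$, such that $\chi_\nu\to1$ in $L^1_{\rm loc}$ and $|d\chi_\nu|^2_{\omega_\nu}\leq C/\nu$.
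\end{claim}

\begin{pf}
Fix a Hermitian form $\omega_M$ on $M$. By Demailly's regularization theorem \cite[Prop.~3.7]{D2}, $f$ is the $L^1$-limit of functions $f_j$ which are smooth outside analytic sets, tend to $-\infty$ along those sets, and satisfy
\[
\Theta_j:=\Theta+\ddb f_j\geq-\varepsilon_j\omega_M,\qquad\varepsilon_j\to0 .
\]
They are uniformly bounded above, so we may assume $f_j\leq0$. Given $\nu$, choose $j\geq\nu$ such that $\varepsilon_j\pi^*\omega_M\leq\Omega$ on the compact set $\{\Psi\leq3\nu\}$. Put $\rho_\nu=\Psi-\pi^*f_j$. These functions satisfy $\rho_\nu\geq\Psi$ and are bounded in $L^1_{\rm loc}$.

Fix a smooth convex function $H$ with $H(0)=0$, $-1\leq H'\leq0$, $H''>0$ on $[1,2]$, and $H'=0$ on $[3,\infty)$. Then $H(\rho_\nu/\nu)$ is smooth on all of $P$. Define
\begin{align*}
\omega_\nu&=3\Omega+\ddb\big(\nu H(\rho_\nu/\nu)\big)\\
&=(3+H')\Omega-H'\pi^*\Theta_j+\nu^{-1}H''\,i\partial\rho_\nu\wedge\db\rho_\nu .
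\end{align*}
The factor $H'$ vanishes outside $\{\Psi\leq3\nu\}$, so
\[
\omega_\nu\geq\Omega+\nu^{-1}H''\,i\partial\rho_\nu\wedge\db\rho_\nu .
\]
Since $|\nu H(\rho_\nu/\nu)|\leq\rho_\nu$, integration by parts bounds the mass of $\omega_\nu$ on each compact set.

Take $\chi_\nu=\chi(\rho_\nu/\nu)$, where $\chi$ is a cut-off function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The last inequality gives the gradient bound. Finally, $1-\chi_\nu\leq\rho_\nu/\nu\to0$ in $L^1_{\rm loc}$.
\end{pf}

We can now run the usual $L^2$ argument (cf.\ \cite{D1}). Recall that the $L^2$-norm of an $(r,0)$-form does not depend on the metric of $P$. That of an $(r,1)$-form decreases when the metric increases.

\begin{theorem}\label{L2}
Let $L$ be a Hermitian holomorphic line bundle on $P$ whose curvature is at least a Hermitian form $\beta>0$. Let $\alpha$ be a smooth, compactly supported, $\db$-closed $L$-valued $(r,1)$-form. Then $\alpha=\db u$, with
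\[
\|u\|^2\leq I:=\int_P|\alpha|^2_\beta\,dV_\beta .
\]
The same holds for an increasing limit of such metrics on $L$, provided $I<\infty$.
\end{theorem}

\begin{pf}
Take norms and adjoints with respect to $\omega_\nu$, using the maximal closed extension of $\db$. For smooth compactly supported $(r,1)$-forms $v$, the Bochner--Kodaira--Nakano inequality gives
\[
|\langle\alpha,v\rangle|^2\leq I\,\big(\|\db v\|^2+\|\db^*v\|^2\big).
\]
Let $v\in\ker\db\cap\operatorname{Dom}\db^*$. By Friedrichs' lemma, the inequality applies to $\chi_\nu v$. We obtain
\begin{equation}\label{apriori}
|\langle\alpha,v\rangle|\leq I^{1/2}\|\db^*v\|+\delta_\nu\|v\|,
\end{equation}
where $\delta_\nu=C(I/\nu)^{1/2}+\|(1-\chi_\nu)\alpha\|_\Omega\to0$. Forms orthogonal to $\ker\db$ are killed by $\db^*$ and are orthogonal to $\alpha$. So \eqref{apriori} holds on all of $\operatorname{Dom}\db^*$. By the Hahn--Banach theorem,
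\[
\alpha=\db u_\nu+e_\nu,\qquad\|u_\nu\|^2\leq I,\qquad\|e_\nu\|_{\omega_\nu}\leq\delta_\nu .
\]

In a coordinate chart, the density $|e_\nu|^2_{\omega_\nu}dV_{\omega_\nu}$ is at least $c|e_\nu|^2/\operatorname{tr}\omega_\nu$, with the Euclidean norm and trace. The traces are bounded in $L^1_{\rm loc}$, so $e_\nu\to0$ in $L^1_{\rm loc}$ by the Cauchy--Schwarz inequality. A weak limit of the $u_\nu$ is the required solution. The last assertion follows by taking one more weak limit.
\end{pf}

\subsection{Finite-dimensional invariant spaces of sections}

Let $E$ be a holomorphic line bundle on $M$, with any Hermitian metric. A $C^1$ section $F(x,w)$ of $\pi^*E$ is holomorphic if and only if it is holomorphic in $w$ and
\begin{equation}\label{CR}
\db_MF+\sum_j\xi_j\,\frac{\partial F}{\partial w_j}=0 .
\end{equation}

\begin{definition}
A holomorphic section $F$ of $\pi^*E$ is {\bf of exponential type} if $|F|\leq Ce^{C|w|}$. It is {\bf elementary, with exponent $s$}, if $F=e^{s\cdot w}\sum w^\alpha f_\alpha(x)$, the sum being finite. It is {\bf finite} if it is a finite sum of elementary sections.
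\end{definition}

The $G$-translates of a finite section span a finite-dimensional space. We show that finite sections detect everything that sections of exponential type do. This is a form of the Ehrenpreis--Palamodov fundamental principle; see \cite{Ku} for versions for periodic equations. We prove the statement we need.

Consider the Sobolev spaces
\[
\cH=W^{n+2,2}(M,E)\subset C^1(M,E),\qquad \cH'=W^{n+1,2}(M,\Lambda^{0,1}\otimes E),
\]
and the operators $D(s)=\db+\sum s_j\xi_j:\cH\to\cH'$. By Cauchy's estimates on translates of finitely many charts, a section $F$ of exponential type is an entire function $\C^m\to\cH$ of exponential type. Hence $\|\partial_w^\alpha F(0)\|\leq CR^{|\alpha|}$ for some $R$.

Let $\Delta_0\subset\C^m$ be the closed polydisc of radius $2R$. For an $\cH^*$-valued function $\ell(s)=\sum\ell_\alpha s^\alpha$, holomorphic near $\Delta_0$, put
\[
\langle\ell,F\rangle=\sum_\alpha\ell_\alpha\big(\partial^\alpha_wF(0)\big).
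\]
Then
\begin{equation}\label{pair}
|\langle\ell,F\rangle|\leq C_F\sup_{\Delta_0}\|\ell\|,\qquad\langle bD,F\rangle=0
\end{equation}
for every holomorphic $(\cH')^*$-valued $b$. The second relation comes from differentiating \eqref{CR}. Let $\ev_x\in\cH^*$ be evaluation at $x$, in a unit frame of $E_x$. Taylor's formula gives $\langle e^{s\cdot w}\ev_x,F\rangle=F(x,w)$.

For entire $\ell$, let $Z(\ell)\subset\C^m$ be the set of exponents of the elementary sections $F$ with $\langle\ell,F\rangle\neq0$.

\begin{proposition}\label{synthesis}
Let $\ell:\C^m\to\cH^*$ be entire, and let $F$ be of exponential type.
\begin{enumerate}
\item If $Z(\ell)=\emptyset$, then $\langle\ell,F\rangle=0$.
\item If $U\supset Z(\ell)$ is open and non-empty, there is $C$ such that $|\langle a\ell,F\rangle|\leq C\sup_U|a|$ for all entire functions $a$.
\end{enumerate}
\end{proposition}

\begin{pf}
Let $\Delta$ be the open polydisc of radius $3R$. We first reduce to a finite-dimensional problem.

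By elliptic theory there is a bounded operator $Q_0:\cH'\to\cH$ such that $1-Q_0\db$ has finite rank. The operators $Q_0\xi_j$ on $\cH$ are compact. Composing $Q_0$ with a suitable orthogonal projection of finite corank, we get $Q$ such that $\Pi=1-Q\db$ has finite rank and $\|\sum s_jQ\xi_j\|\leq\frac12$ on $\Delta$. Put
\[
W=\operatorname{im}\Pi,\qquad S(s)=\Big(1+\sum s_jQ\xi_j\Big)^{-1}.
\]
Then $1=S\Pi+SQD$. For an $\cH^*$-valued holomorphic function $\mu$, write $\hat\mu=\mu S|_W$. By \eqref{pair},
\begin{equation}\label{hat}
\hat\mu=0\quad\Longrightarrow\quad\langle\mu,F\rangle=0 .
\end{equation}

Let $\mathcal N\subset\cO_\Delta\otimes W^*$ be the subsheaf generated by all $\widehat{\lambda D}$ with $\lambda\in(\cH')^*$. By the Noether property it is coherent, and finitely many of these sections generate it over any relatively compact subset. Let $\mathcal J$ be the coherent ideal of germs $a$ with $a\hat\ell\in\mathcal N$. It has two properties.

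\emph{If $a\in\mathcal J(\Delta)$, then $\langle a\ell,F\rangle=0$.} Indeed, Cartan's Theorem B gives $a\hat\ell=\sum b_i\widehat{\lambda_iD}$ on a polydisc containing $\Delta_0$. Apply \eqref{hat} to $a\ell-(\sum b_i\lambda_i)D$, and then use \eqref{pair}.

\emph{The zero set of $\mathcal J$ is contained in $Z(\ell)$.} Suppose that $\hat\ell\notin\mathcal N_{s_0}$. By Krull's intersection theorem, there is a linear form $\tau$ on $\cO_{s_0}\otimes W^*$, depending only on a finite jet, which vanishes on $\mathcal N_{s_0}$ but not on $\hat\ell$. We can write
\[
\tau(\hat\mu)=\sum_\alpha(\partial^\alpha\mu)(s_0)(f_\alpha)
\]
with finitely many $f_\alpha\in\cH$. For entire $\mu$, this equals $\langle\mu,F_0\rangle$, where $F_0=e^{s_0\cdot w}\sum w^\alpha f_\alpha$. Taking $\mu=e^{s\cdot w}\lambda D(s)$, for all $w$ and $\lambda$, shows that $F_0$ satisfies \eqref{CR}. So $F_0$ is elementary. Taking $\mu=\ell$ shows that $s_0\in Z(\ell)$.

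If $\mathcal J=\cO_\Delta$, all the pairings $\langle a\ell,F\rangle$ vanish. This proves (1), and (2) in this case. Otherwise, $\cO_\Delta/\mathcal J$ is supported in the non-empty open set $U'=U\cap\Delta$. By Theorem B, the sum map
\[
\cO(\Delta)\oplus\mathcal J(U')\longrightarrow\cO(U')
\]
is a surjection of Fr\'echet spaces, hence open. So for each entire $a$ there is $a'\in\cO(\Delta)$ with $a-a'\in\mathcal J(U')$ and $\sup_{\Delta_0}|a'|\leq C\sup_{U'}|a|$. Since $\mathcal J=\cO$ outside $U'$, we have $a-a'\in\mathcal J(\Delta)$. Thus $\langle a\ell,F\rangle=\langle a'\ell,F\rangle$, and \eqref{pair} gives (2).
\end{pf}

\section{Embeddings into LVM manifolds}

\subsection{Equivariant maps to projective spaces}

Let $V^*$ be a finite-dimensional, base point free space of holomorphic sections of $\pi^*E$, invariant under the translations $F\mapsto F(\cdot+g)$. Let $G$ act on $V$ by the transposed operators. Evaluation defines an equivariant holomorphic map $\Phi:P\to\PP(V)$. Moreover, $s\in\wt\Phi(p)$ if and only if some elementary section in $V^*$ with exponent $s$ is non-zero at $p$.

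\begin{proposition}\label{immersion}
There is such a map $\Phi_0:P\to\PP(V_0)$ which is an immersion. For any two distinct points of $P$, there is such a map separating them.
\end{proposition}

\begin{pf}
Give $\pi^*A^k$ the metric $h^ke^{-k\Psi}$, with curvature $k\Omega$. By the mean value inequality and the upper bound on $\Psi$, the $L^2$ holomorphic sections of $K_P\otimes\pi^*A^k=\pi^*(K_M\otimes A^k)$ are of exponential type.

Let $z$ be coordinates centred at a point $p$, and let $\vartheta$ be a cut-off function equal to $1$ near $p$. The functions $(r+1)\vartheta\log(|z|^2+\varepsilon)$ have Levi forms at least $-C\Omega$, uniformly as $\varepsilon\to0$. For $k\geq C+1$, we may therefore apply Theorem \ref{L2} with the additional weight $(r+1)\vartheta\log|z|^2$. Given a local holomorphic section $e$, we solve $\db u=\db(\vartheta e)$ with $u$ vanishing to second order at $p$. Then $\vartheta e-u$ is an $L^2$ holomorphic section with the same $1$-jet as $e$. One bound $k\geq k_0$ works for all $p$ in the compact set $M_0=\{w=0\}$. In the same way, for $p\neq q$ and all large $k$, the values at $p$ and $q$ can be prescribed.

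A linear form on the $1$-jets at $p$, or on the values at $p$ and $q$, can be written as $\langle\ell,\cdot\rangle$ with $\ell$ entire. If it vanishes on all finite sections, it vanishes on all sections of exponential type, by Proposition \ref{synthesis}(1). So the same jets and values are attained by finite sections.

By compactness, for each $k\geq k_0$, finitely many finite sections generate $1$-jets along $M_0$. Their translates span a finite-dimensional invariant space which generates $1$-jets on all of $P$. It defines an immersion. For the second assertion, take $k$ large, and add the translates of a finite section which vanishes at $p$ and not at $q$.
\end{pf}

To obtain a compact target, we need a map with values in $\cS(V)$.

\begin{proposition}\label{siegel}
There is an equivariant holomorphic map $\Phi_1:P\to\cS(V_1)$, for some representation $V_1$.
\end{proposition}

\begin{pf}
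Write $\Phi_0^*\cO(1)=\pi^*E_0$. Let $h_0$ be the Fubini--Study metric on this bundle, and $\beta>0$ its curvature. Put
\[
E=K_M\otimes E_0^{r+1}\otimes A^k .
\]
Let $\mathcal B_k$ be the Hilbert space of holomorphic sections of $\pi^*E$ which are $L^2$ as $(r,0)$-forms for the metric $h_0^{r+1}h^ke^{-k\Psi}$. The operators $g^{\pm1}$ on $V_0$ have norm at most $e^{C|g|}$. So translation by $g$ distorts $h_0$ and $\beta$ by a factor at most $e^{C|g|}$. In particular, all elements of $\mathcal B_k$ are of exponential type.

We claim that for all $x\in M$ and $g\in G$,
\begin{equation}\label{bergman}
\sup_{F\in\mathcal B_k,\ \|F\|=1}|F(x,g)|^2\geq e^{k\Psi(x,g)-C(1+|g|)},
\end{equation}
with $C$ independent of $k$. On the left we use $h^k$ and a fixed metric on $K_M\otimes E_0^{r+1}$. The argument follows Demailly's lower bound for Bergman kernels \cite{D2}.

For $q\in P$, define
\[
\sigma_q(p)=\frac{\|v\wedge v'\|^2}{\|v\|^2\|v'\|^2}\leq1,\qquad [v]=\Phi_0(p),\quad[v']=\Phi_0(q).
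\]
For $\varepsilon>0$, the function $(\sigma_q+\varepsilon)\|v\|^2$ is a positive Hermitian form in $v$. Hence $\beta+\ddb\log(\sigma_q+\varepsilon)\geq0$, and Theorem \ref{L2} applies to the metric $\sigma_q^{-r}h_0^{r+1}h^ke^{-k\Psi}$ and the form $\beta$.

Around each point $(x,0)$ choose a coordinate ball $B_x$ of a fixed small radius, taken from one of finitely many charts. Since $\Phi_0$ is an immersion, $\sigma_{(x,0)}$ is uniformly comparable to $|z|^2$ on $B_x$. Let $q=(x,g)$ and $B=B_x+g$, with the translated coordinates. On $B$, the function $\sigma_q$ is comparable to $|z|^2$ up to a factor $Ce^{C|g|}$.

The Ohsawa--Takegoshi theorem \cite{OT} extends a value from the centre of a ball, with an $L^2$-constant independent of the plurisubharmonic weight. It gives a holomorphic section $e$ of $\pi^*E$ on $B$ with
\[
|e(q)|^2=e^{k\Psi(q)},\qquad\int_B|e|^2e^{-k\Psi}\,dV_z\leq C .
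\]
Let $\vartheta$ be a fixed cut-off function on the ball, equal to $1$ near the centre. Solve $\db u=\db(\vartheta e)$ by Theorem \ref{L2}. The distortion bounds for $h_0$, $\beta$ and $\sigma_q$ give $I\leq Ce^{C|g|}$. As $\sigma_q^{-r}$ is not integrable at $q$, we have $u(q)=0$. So $F=\vartheta e-u$ satisfies $F(q)=e(q)$ and $\|F\|^2\leq Ce^{C|g|}$. This proves \eqref{bergman}.

By the lower bound on $\Psi$, we can fix $k$ so that the right side of \eqref{bergman} is at least $ce^{4|g|}$. Let $x\in M$, and let $g$ be a unit vector. Suppose that $\Re(s\cdot g)\leq0$ for all $s\in Z(\ev_x)$. Apply Proposition \ref{synthesis}(2) with $U=\{\Re(s\cdot g)<1\}$ and $a=e^{ts\cdot g}$. We obtain
\[
|F(x,tg)|\leq C_Fe^t\qquad(t\geq0,\ F\in\mathcal B_k).
\]
By the Banach--Steinhaus theorem, we may take $C_F=C\|F\|$. This contradicts \eqref{bergman}.

So for each unit vector $g$, some $s\in Z(\ev_x)$ has $\Re(s\cdot g)>0$. By compactness of the sphere, there are finitely many elementary sections, all non-zero at $(x,0)$, whose exponents have $0$ in the interior of their convex hull. The same sections work at nearby points, so finitely many work along $M_0$. Let $V_1^*$ be the span of their translates. Then $\Phi_1(M_0)\subset\cS(V_1)$, and the result follows by equivariance.
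\end{pf}

\begin{theorem}\label{main}
A compact complex manifold embeds holomorphically in a linear LVM manifold if and only if it has a tempered potential. The integer $m$ can be taken to be the same on both sides.
\end{theorem}

\begin{pf}
Necessity is Proposition \ref{necessary}. For $m=0$, sufficiency is Kodaira's theorem, so let $m\geq1$.

The action on $\cS(V_1)$ is proper, so the set
\[
\Gamma=\{(p,q)\in M_0\times P\mid\Phi_1(p)=\Phi_1(q)\}
\]
is compact. The immersion $\Phi_0$ separates the distinct pairs in a neighbourhood of the diagonal. By Proposition \ref{immersion}, the remaining compact part of $\Gamma$ is separated by finitely many equivariant maps $\Phi_j:P\to\PP(V_j)$, $2\leq j\leq J$. Using the Segre embedding, form
\[
\Phi=\Phi_1^{\otimes l}\otimes\Phi_0\otimes\Phi_2\otimes\dots\otimes\Phi_J:\ P\to\PP(V),\qquad l\geq1.
\]
This is an equivariant immersion. It is injective, because any pair of points can be translated so that the first lies in $M_0$.

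The set of weights of a tensor product of vectors is the Minkowski sum of their sets of weights. Only finitely many sets $\wt\Phi_1(p)$ occur, so their convex hulls contain a common ball around $0$. For large $l$, the convex hull of $\wt\Phi(p)$ therefore contains the unit ball, for every $p$.

Choose $s_0$ in the open unit ball, outside the boundaries of the convex hulls of all sets of weights of $V$. Twist $V$ by the character $e^{-s_0\cdot g}$. This does not change the action on $\PP(V)$. The new representation is admissible, and $\Phi(P)\subset\cS(V)$. Passing to the quotients, we get an injective immersion $M\to\cS(V)/G$.
\end{pf}

Together with Proposition \ref{semi}, this gives:

\begin{theorem}\label{criterion}
A compact complex manifold with a line bundle which is positive modulo $H^{0,1}$ embeds in a linear LVM manifold. In particular, all the manifolds of Remark \ref{examples} do. \hfill$\blacksquare$
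\end{theorem}

\begin{remark}
By Proposition \ref{diag}, the hypothesis of Theorem \ref{criterion} is necessary for an embedding in a diagonal LVM manifold. We have not proved that the target can always be chosen diagonal under this hypothesis. For Vaisman manifolds, a diagonal Hopf target is given in \cite{OV}.
\end{remark}

\subsection{Holomorphic flows and algebraic dimension}

In \cite{OV} the potential produces a holomorphic flow. The next theorem shows that flows account for all the non-algebraicity of a manifold with tempered potential. Its proof uses a Gauss map, as in the theory of subvarieties of complex tori (cf.\ \cite{Ue}).

\begin{theorem}\label{structure}
Let $M$ be a manifold with tempered potential, of algebraic dimension $a$, embedded in a linear LVM manifold $N$.
\begin{enumerate}
\item Through a general point of $M$ passes an $(n-a)$-dimensional orbit of a connected commutative complex Lie group acting on $N$. This orbit lies in $M$, and near that point it coincides with the fibre of the algebraic reduction.
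\item If $a=0$, then $M$ has $n$ commuting holomorphic vector fields which are independent at a general point.
\item If $M$ has no divisors, then $M$ is a complex torus.
\end{enumerate}
\end{theorem}

\begin{pf}
Write $N=\cS(V)/G$, and let $P$ be the preimage of $M$. Let $\mathcal G$ be the Zariski closure of the image of $G$ in $GL(V)$, with Lie algebra $\mathfrak g$. This group is connected and commutative, and it preserves each $V_s$. So it acts on $N$.

The Zariski closure $Y$ of $P$ in $\PP(V)$ is irreducible and $\mathcal G$-invariant. By Rosenlicht's theorem \cite{Ro} and generic smoothness, there are $\mathcal G$-invariant rational functions on $Y$ whose differentials cut out the tangent spaces to the orbits on a dense Zariski open set. Their restrictions to $P$ descend to meromorphic functions on $M$.

Let $\mathcal F\subset TM$ be the foliation of rank $n-a$ defined by the algebraic reduction. Every meromorphic function on $M$ is constant along it. By the preceding paragraph, $\mathcal F_x\subset\mathfrak g\cdot x$ for general $x$. Put
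\[
\mathfrak h_x=\{X\in\mathfrak g\mid X(x)\in\mathcal F_x\}.
\]
These spaces are the general fibres of the kernel of the map of coherent sheaves $\mathfrak g\otimes\cO_M\to TN|_M/\mathcal F$. They define a meromorphic map from $M$ to a Grassmannian, which must be constant along $\mathcal F$.

Hence, for general $x$, the vector fields in $\mathfrak h_x$ are tangent to the local leaf through $x$ and span its tangent spaces. The map $X\mapsto\exp(X)x$ sends a neighbourhood of $0$ in $\mathfrak h_x$ onto a neighbourhood of $x$ in that leaf. By analytic continuation it sends all of $\mathfrak h_x$ into $M$. This proves (1).

If $a=0$, then $\mathfrak h_x$ does not depend on $x$, which gives (2). If $M$ has no divisors, then $a=0$, and the exterior product of the fields in (2) has no zeros. They define a transitive action of $\C^n$, which gives (3).
\end{pf}

\begin{remark}\label{sharp}
By Theorem \ref{structure}, Inoue surfaces without curves and K3 surfaces of algebraic dimension zero have no tempered potential. The second example shows that the class is not stable under small deformations.

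Linear growth in Definition \ref{def} cannot be replaced by quadratic growth. Let $M$ be the blow-up at one point of a torus of algebraic dimension zero, with linear coordinates $z_j$ on the torus. Let $A$ be dual to the bundle of the exceptional divisor, with a metric whose curvature is positive along that divisor. Take $\xi_j=d\bar z_j$ and $\Psi=C|w|^2$. Then
\[
\Omega=\pi^*\Big(\Theta+C\sum i\,dz_j\wedge d\bar z_j\Big)+C\sum i\,\partial w_j\wedge\overline{\partial w_j}
\]
is positive for large $C$. But $M$ has algebraic dimension zero and no non-zero holomorphic vector fields, so it embeds in no linear LVM manifold.
\end{remark}

We end with some related work. Equivariant Kodaira embeddings are known for CR manifolds with a given transversal action \cite{HLM}. Subvarieties of moment-angle manifolds, which are closely related to diagonal LVM manifolds, are studied in \cite{PUV} by means of a transverse K\"ahler form. The use of all twists of a line bundle by $\operatorname{Pic}^0$ at once is familiar from generic vanishing and continuous global generation on irregular varieties \cite{GL,PP}. In the present setting, these twists are indexed by the exponents of elementary sections.

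\end{document}
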